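\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Hig}{\mathcal{M}_D}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Grothendieck--Springer resolutions and wild ramification]{Grothendieck--Springer Resolutions, Lie Algebroids and Wild Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
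We study when a Poisson manifold is the image of a regular one under a proper, generically finite Poisson map. For the dual of a Lie algebroid this happens exactly when the anchor has constant rank and the isotropy is a fixed reductive Lie algebra. For the quotient of a symplectic manifold by a principal Hamiltonian action of any connected linear algebraic group, we construct a resolution that is regular off a normal crossings divisor, and we show that it is regular over every open set on which any resolution can be. As an application we settle the case of Higgs bundles with poles of arbitrary order. The Grothendieck--Springer resolution of Logares and Martens has no analogue once a pole is multiple, but a logarithmic version always exists.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The coadjoint orbits of a reductive Lie algebra $\g$ have varying dimensions. The Grothendieck--Springer resolution removes this variation: it is a proper, generically finite Poisson map onto $\g^*$ from a manifold whose symplectic leaves all have the same dimension. Springer theory is built on this map~\cite{CG}.
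\\

Logares and Martens~\cite{LM} found the same picture for Higgs bundles on a curve. The moduli space $\Hig$ of Higgs bundles with poles along a divisor $D$ is Poisson, by work of Bottacin~\cite{Bot} and Markman~\cite{Mar}. When $D$ is reduced, adding full flags at the poles produces a regular Poisson manifold that resolves it. Behind this lies the fact that both spaces are partial compactifications of duals of Atiyah algebroids. The associated global Springer theory is due to Yun~\cite{Yun}.
\\

The Poisson structure on $\Hig$ exists for every effective $D$, and in \cite[\S5.1]{LM} an extension of the theory to non-reduced divisors is proposed, with a view to wild ramification. The structure group of the algebroid is then no longer reductive. This raises a general question: which duals of Lie algebroids have a Grothendieck--Springer resolution at all, and what can replace it when they do not?
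\\

We answer the first part for all holomorphic Lie algebroids. A resolution exists if and only if the anchor has constant rank and all isotropy algebras are isomorphic to one reductive Lie algebra (Theorem~\ref{algebroids}). Over a point this is a converse to Grothendieck's construction: a finite-dimensional complex Lie algebra $\g$ is reductive if and only if $\g^*$ has such a resolution. We make no assumption of algebraicity, homogeneity or existence of Casimir functions.
\\

We answer the second part for Atiyah algebroids of connected linear algebraic groups, and more generally for Hamiltonian quotients by such groups. Using polarizations in place of Borel subalgebras, we construct a smooth resolution that is regular off a normal crossings divisor. This single resolution is regular over every open set that has a Grothendieck--Springer resolution of any kind (Theorem~\ref{quotients}). In particular local existence implies global existence.
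\\

For $\Hig$ the outcome is explicit (Theorem~\ref{wild}). A resolution exists near a Higgs bundle exactly when the leading coefficient of the Higgs field is regular at each multiple pole. So no choice of flags or level structures can extend the regular resolution of~\cite{LM} to a non-reduced divisor. The logarithmic resolution does extend, and it can be chosen so that only the simple poles contribute to its degree.
\\

Section~\ref{prelim} contains the background and the obstruction on which the later arguments rest. Section~\ref{duals} treats Lie algebroids, section~\ref{ham} Hamiltonian quotients, and section~\ref{higgs} Higgs bundles. In section~\ref{further} we compare with earlier work, notably that of Namikawa, and say what is left open.

\subsection{Remark on notation}
All manifolds, maps and brackets are holomorphic. A \emph{space} is a reduced complex space of pure dimension. A Poisson manifold is \emph{regular} if its rank is constant. For connected $X$ we write $\rk X$ for the maximal rank. A \emph{Borel subalgebra} of an arbitrary Lie algebra is a maximal solvable subalgebra.

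\section{Lie algebroids and Poisson alterations}\label{prelim}

\subsection{Background material}

\subsubsection{Lie algebroids}
Let $A\to M$ be a Lie algebroid with anchor $a$ and isotropy algebras $\g_m=\ker a_m$. The bracket on $A^*$ is given by
$$\{s,t\}=[s,t],\qquad \{s,u\}=a(s)u,\qquad \{u,u'\}=0,$$
for sections $s,t$ of $A$ and functions $u,u'$ on $M$. For $\xi\in A_m^*$ let $B_\xi$ be the form $\xi([.\,,.])$ on $\g_m$. The Hamiltonian vector fields of functions on $M$ span the annihilator of $\g_m$ in $A_m^*$. That of $s$ is vertical over $m$ exactly when $s(m)\in\g_m$. Hence the vertical vectors tangent to the leaf through $\xi$ form the annihilator of $\ker B_\xi$, and the rank at $\xi$ is
\begin{equation}\label{rank}
2\rk a_m+\rk B_\xi .
\end{equation}

We shall use three standard constructions.
\begin{itemize}
\item If $A$ acts on $Z\to M$, its pull-back $A_Z$ is a Lie algebroid and $A_Z^*\to A^*$ is Poisson.
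\item If the anchor is tangent to a submanifold $N$, then $A^*|_N$ is a Poisson submanifold. We call $N$ \emph{invariant}.
\item An \emph{ideal} is a subbundle $\fn\subset\ker a$ stable under brackets with all sections. Its annihilator $\fn^\perp=(A/\fn)^*$ is a Poisson submanifold.
\end{itemize}

By the local splitting theorem \cite[\S8.5]{DZ}, whose proof is unchanged in the holomorphic setting, each $m$ lies on a germ of invariant submanifold $N$ with $T_mN=\operatorname{im}a_m$, the \emph{leaf} through $m$. If it is open then $A\cong TM\times\g_m$ near $m$.

\subsubsection{Regular elements}
An element $\xi\in\g^*$ is \emph{regular} if its stabilizer $\g_\xi=\ker B_\xi$ has the least possible dimension, called the \emph{index} of $\g$. In that case $\g_\xi$ is abelian, by a theorem of Duflo and Vergne \cite[1.11.7]{Dix}. By a theorem of Duflo \cite[1.12.16]{Dix}, a regular $\xi$ also has a \emph{polarization}, i.e.\ a subalgebra that is a maximal isotropic subspace for $B_\xi$.

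\subsection{Resolutions}
An \emph{alteration} is a proper surjective map of spaces which is a local isomorphism on a dense open subset of its source.

\begin{definition}
Let $X$ be a connected Poisson manifold, and $f:Y\to X$ a Poisson alteration with $Y$ smooth. We call $f$ a \emph{Grothendieck--Springer resolution} if $Y$ is regular. We call it a \emph{logarithmic} Grothendieck--Springer resolution if $Y$ is regular off a simple normal crossings divisor whose components are Poisson submanifolds.
\end{definition}

\subsection{An obstruction}
The following consequence of having a resolution is better suited to induction.

\begin{definition}
A Poisson space $X$ has \emph{property $R_k$} if there are an alteration $p:X'\to X$ and a map $g:X'\to Y$ to a Poisson manifold of constant rank $2k$, such that $g$ is Poisson on a dense open set on which $p$ is a local isomorphism. On that set $X'$ is given the bracket of $X$. We say that $X$ has $R_k$ \emph{at} $x$ if a neighbourhood of $x$ has $R_k$.
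\end{definition}

The map $g$ must be defined on all of $X'$, whereas the bracket may have poles there. A manifold of rank $2k$ with a Grothendieck--Springer resolution has $R_k$, with $g$ the identity.

\begin{lemma}\label{key}
Suppose that $X$ has $R_k$.
\begin{enumerate}
\item The rank of $X$ is at least $2k$ on a dense open set.
\item Open subsets and Poisson alterations of $X$ have $R_k$.
\item Every closed Poisson subspace $E\subset X$ of pure codimension one has $R_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim holds because the rank at a point is at least the rank at its image under a Poisson map. The claim on open subsets is clear. For an alteration $\widehat X\to X$, use the closure in $\widehat X\times_XX'$ of the locus where both maps to $X$ are local isomorphisms.

For (3) we may take $X'$ normal. Let $E'$ be the union of the components of $p^{-1}(E)$ that map onto components of $E$. It is a divisor in $X'$ and an alteration of $E$. Let $y\in E'$ be a general point. Then $X'$ and $E'$ are smooth at $y$, and $E'\to E$ is a local isomorphism there. Choose functions $u_2,\dots,u_n$ on $X$ near $p(y)$ that restrict to coordinates on $E$. Among local generators of the ideal $I$ of $E$, choose one, $\varphi$, whose order of vanishing $e\geq1$ along $E'$ is least.

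After moving $y$ slightly we can write $\varphi=w^e$, where $w,u_2,\dots,u_n$ are coordinates on $X'$. The brackets $\{u_i,u_j\}$ are holomorphic, and
$$\{w,u_i\}=\frac{w}{e}\cdot\frac{\{\varphi,u_i\}}{\varphi}.$$
As $\{\varphi,u_i\}\in I$, the last quotient is holomorphic by the choice of $\varphi$. So near $y$ the bracket extends to $X'$, and $E'$ is a Poisson submanifold carrying the bracket of $E$. By continuity $g$ is Poisson near $y$, and hence so is $g|_{E'}$. Such points $y$ are dense in $E'$.
\end{proof}

\subsubsection{Blowing up a leaf}\label{blow}
We shall twice apply the lemma in the following way. Suppose that $A^*$ has rank at most $2k$ everywhere, that it has $R_k$ at $\xi\in A_m^*$, and that the leaf $N$ through $m$ is not open. Shrink $M$ so that $N$ is closed, with normal bundle $\nu$. Let $\widehat M$ be the blow-up along $N$, with exceptional divisor $E=\PP(\nu)$.

Vector fields tangent to $N$ lift to vector fields tangent to $E$. Thus $A$ acts on $\widehat M$, the map $A_{\widehat M}^*\to A^*$ is a Poisson alteration, and $A_E^*$ is a Poisson hypersurface in $A_{\widehat M}^*$. It follows that $A_E^*$ has rank at most $2k$ everywhere, and has $R_k$ at $(m',\xi)$ for \emph{every} $m'\in\PP(\nu_m)$.

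The isotropy algebra of $A_E$ at $m'$ is the stabilizer of the line $m'$ under the linear action of $\g_m$ on $\nu_m$. By Lie's theorem we can choose $m'$ so that this stabilizer contains any given Borel subalgebra of $\g_m$.

\section{Duals of Lie algebroids}\label{duals}

\subsection{The zero section}
We need one remark on Lie algebras.

\begin{lemma}\label{borel}
If a reductive subalgebra $\fq$ of a Lie algebra $\g$ contains a Borel subalgebra of $\g$, then $\fq=\g$.
\end{lemma}

\begin{proof}
It contains the radical $\mathfrak r$, and $\fq/\mathfrak r$ is a parabolic subalgebra of $\g/\mathfrak r$. A proper parabolic subalgebra is never reductive.
\end{proof}

\begin{proposition}\label{zero}
Suppose that $A^*$ has rank at most $2k$ everywhere, and has $R_k$ at $0\in A_m^*$. Then $\g_m$ is reductive and
\begin{equation}\label{full}
2\rk a_m+\rk\g_m^*=2k.
\end{equation}
\end{proposition}

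\begin{proof}
We use induction on the dimension of the total space $A^*$.

If the leaf through $m$ is not open, blow it up as in~\ref{blow}, and choose $m'$ whose isotropy algebra $\fq$ contains a Borel subalgebra of $\g_m$. By induction $\fq$ is reductive and (\ref{full}) holds for $A_E$ at $m'$. Lemma~\ref{borel} gives $\fq=\g_m$. The anchors at $m$ and $m'$ then have the same rank, and both claims follow.

If the leaf is open we may assume $A=TM\times\g$. Then (\ref{full}) follows from Lemma~\ref{key}(1). If $\g$ is semisimple we are done, so let $\fa\neq0$ be an abelian ideal.

Pull $A$ back to $M\times\PP(\fa^*)$. The constant bundle $\fa$ and its tautological hyperplane subbundle $\fa_0$ are both ideals there. The map $\fa_0^\perp\to A^*$ is the blow-up of the annihilator of $\fa$. Its exceptional divisor is the dual of the product of $TM$ with the action algebroid of $\g/\fa$ on $\PP(\fa^*)$. By Lemma~\ref{key} the induction hypothesis applies to this algebroid. We apply it at a point of $\PP(\fa^*)$ fixed by a Borel subalgebra. Together with Lemma~\ref{borel} it shows that $\g/\fa$ is reductive and fixes the point, and that
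$$\rk(\g/\fa)^*=2k-2\dim M=\rk\g^*.$$

Regular semisimple elements of $(\g/\fa)^*$ are therefore regular in $\g^*$. Their stabilizers in $\g$ are the preimages of the Cartan subalgebras of $\g/\fa$, so these preimages are abelian. They span $\g$, and each of them contains the radical of $\g$. The radical is thus central, and $\g$ is reductive.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{algebroids}
For a Lie algebroid $A$ over a connected manifold $M$ the following are equivalent.
\begin{enumerate}
\item $A^*$ has a Grothendieck--Springer resolution.
\item Every point of the zero section has a neighbourhood in $A^*$ with a Grothendieck--Springer resolution.
\item The anchor has constant rank, and all the isotropy algebras are isomorphic to one reductive Lie algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2), and put $2k=\rk A^*$. Proposition~\ref{zero} applies at every $m$.

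Choose points $m_i\to m$ at which the anchor has maximal rank, such that the $\g_{m_i}$ converge to a subspace $\mathfrak l\subset\g_m$. Let $\eta\in A_m^*$ annihilate $\mathfrak l$. It is a limit of vectors annihilating $\g_{m_i}$, and these are tangent to the symplectic leaves at every point of $A^*_{m_i}$.

Take $\xi\in A_m^*$ whose restriction to $\g_m$ is regular semisimple. By (\ref{rank}) and (\ref{full}) the rank at $\xi$ is $2k$, so the tangent spaces of the leaves vary continuously near $\xi$. Hence $\eta$ is tangent to the leaf at $\xi$, and so annihilates the Cartan subalgebra $\ker B_\xi$. The Cartan subalgebras span $\g_m$, so $\mathfrak l=\g_m$. Thus the anchor has constant rank.

The reductive algebras $\g_m$ now have constant dimension $d$ and, by (\ref{full}), constant rank $\ell$. Such a family is locally trivial. Indeed, take a local section $h$ such that $\ad h$ has $d-\ell$ distinct non-zero eigenvalues at one point. The same holds nearby, so $h$ is regular semisimple there and the root spaces vary holomorphically. The Cartan integers are then constant, and a choice of Chevalley generators and of a frame of the centre trivializes the family. This gives (3).

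Assume (3). By the local triviality just shown, the Borel subalgebras of the $\g_m$ form a bundle of flag varieties $Z\to M$. The algebroid acts on $\ker a$ by derivations, and hence on $Z$. The nilradicals of the Borel subalgebras form an ideal $\fn\subset A_Z$. The algebroid $A_Z/\fn$ has an anchor of constant rank and abelian isotropy, so $\fn^\perp$ is regular by (\ref{rank}). The Poisson map $\fn^\perp\to A^*$ is proper, and it is an alteration because the classical Grothendieck--Springer map of each $\g_m$ is one.
\end{proof}

In particular, the dual of the Atiyah algebroid of a principal $H$-bundle has a Grothendieck--Springer resolution if and only if the Lie algebra of $H$ is reductive.

\section{Hamiltonian quotients}\label{ham}

In this section $H$ is any connected linear algebraic group, with Lie algebra $\h$.

\subsection{Algebroids of small rank}
Suppose that the vector bundle $A$ has rank at most $k+1$, and that the Poisson rank at $\xi\in A_m^*$ is $2k$. Then (\ref{rank}) gives $\rk B_\xi\geq2\dim\g_m-2$. Hence
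\begin{equation}\label{small}
\dim\g_m\leq 2,\quad\text{and $B_\xi$ is non-degenerate if $\dim\g_m=2$.}
\end{equation}
For such algebroids, property $R_k$ holds only where there is nothing to resolve.

\begin{proposition}\label{optimal}
Let $A$ have rank at most $k+1$. Suppose that $A^*$ has Poisson rank at most $2k$ everywhere, and has $R_k$ at $\xi\in A_m^*$. Then the Poisson rank at $\xi$ is $2k$.
\end{proposition}

\begin{proof}
We use induction on $\dim M$. If the leaf through $m$ is open, we may assume $A=TM\times\g$. The generic rank is $2k$, so $\dim\g\leq2$ by (\ref{small}). If $\g$ is abelian the rank is constant. Otherwise it drops exactly along a Poisson hypersurface, which by Lemma~\ref{key} cannot contain $\xi$.

If the leaf is not open, choose a Borel subalgebra $\fb\subset\g_m$. In the case $\g_m\cong\mathfrak{sl}_2$ choose it so that $\xi$ vanishes on $[\fb,\fb]$. Blow up the leaf as in~\ref{blow}, and take $m'$ with isotropy algebra $\fq\supset\fb$. By induction the rank at $(m',\xi)$ is $2k$. If $\fq=\g_m$, then by (\ref{rank}) this is also the rank at $\xi$.

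If $\fq\neq\g_m$, then $\g_m$ is not solvable, while $\dim\fb\leq\dim\fq\leq2$ by (\ref{small}). This forces $\g_m\cong\mathfrak{sl}_2$ and $\fq=\fb$. But $B_\xi$ vanishes on $\fb$, contradicting (\ref{small}).
\end{proof}

\subsection{The resolution by polarizations}

\begin{proposition}\label{polar}
Let $2k=\rk\h^*$. There are a smooth projective $H$-variety $Z$ and an $H$-stable ideal $\fn$ of the action algebroid $Z\times\h$, of corank at most $k+1$, such that
$$f:Y=\fn^\perp\longrightarrow\h^*$$
is a logarithmic Grothendieck--Springer resolution, with $H$-stable divisor.
\end{proposition}

\begin{proof}
We first choose polarizations equivariantly, up to a finite ambiguity. Let $\widehat H=H\times\C^*$ act on $\h^*$, the second factor by scaling. If $\xi$ is regular, the identity component of its stabilizer in $\widehat H$ is solvable, since $\h_\xi$ is abelian. The polarizations of $\xi$ form a non-empty projective variety, so by Borel's theorem this group fixes one of them. Call the pair $(\xi,\fp)$ \emph{admissible} if $\fp$ is such a fixed polarization. The $\widehat H$-orbit of an admissible pair has the same dimension as that of $\xi$.

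Choose an irreducible locally closed $\Sigma\subset\h^*$ with $\widehat H\Sigma$ dense, whose dimension is the codimension of a general $\widehat H$-orbit. The admissible pairs form a constructible set. So there is an irreducible variety $\Sigma'$ of admissible pairs that dominates $\Sigma$ and has the same dimension. The closure $I$ of $\widehat H\Sigma'$ is then irreducible, and dominant and generically finite over $\h^*$.

To a general $(\xi,\fp)\in I$ attach the flag
$$z=(\fn_z\subset\fp_z)=(\fp\cap\ker\xi\subset\fp).$$
Here $\fp_z$ has codimension $k$ in $\h$, and $\dim\fp_z/\fn_z\leq1$. Let $Z_0$ be the closure of the set of these flags in the flag variety of the vector space $\h$. Since $[\fp_z,\fp_z]\subset\fn_z$, the stabilizer $\h_z$ of $z$ contains $\fp_z$.

The rational map $(\xi,\fp)\mapsto(z,\xi)$, from $I$ to the vector bundle $\fn^\perp$ over $Z_0$, is injective. It is also dominant. Indeed, the orbit of $\xi$ under the stabilizer of $z$ in $\widehat H$ has tangent space containing
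$$\fp\cdot\xi+\C\xi=\fp^\perp+\C\xi=\fn_z^\perp .$$
So $\fn^\perp\to\h^*$ is an alteration.

Let $Z\to Z_0$ be an equivariant projective resolution of singularities \cite[Chapter 3]{Kol}. The inclusions $\fn_z\subset\fp_z\subset\h_z$ hold on a dense subset of $Z$, and hence everywhere. Being $H$-stable, $\fn$ and $\fp$ are therefore ideals of $Z\times\h$. Thus $Y=\fn^\perp$ is a Poisson manifold and $f$ is a Poisson alteration.

Let $Z^\circ$ be a dense $H$-stable open set on which $\h_z/\fn_z$ has constant dimension. By (\ref{small}) this dimension is at most two. If it is at most one, $Y$ is regular over $Z^\circ$. If it is two, shrink $Z^\circ$ so that $\h_z/\fn_z$ is everywhere non-abelian. In this case (\ref{rank}) shows that $\fn$ has corank $k+1$. So $\fp_z/\fn_z$ is a one-dimensional ideal of $\h_z/\fn_z$, hence its derived algebra. Over $Z^\circ$ the rank then drops exactly along the Poisson hyperplane subbundle $\fp^\perp\subset\fn^\perp$.

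By further equivariant blow-ups outside $Z^\circ$ we make $Z\setminus Z^\circ$ a simple normal crossings divisor. Its preimage in $Y$, together with $\fp^\perp$ in the second case, is the required divisor.
\end{proof}

For semisimple $\h$ the polarizations are Borel subalgebras. One can then take $Z=H/B\times\PP(\mathfrak t^*)$, and $Y$ is the classical Grothendieck--Springer space blown up along the leaf $T^*(H/B)$.

\subsection{Passing to quotients}
Let $S$ be a connected symplectic manifold with a Hamiltonian $H$-action, such that $S\to X=S/H$ is a principal bundle. The moment map $\mu:S\to\h^*$ is then a submersion. We take it to be equivariant, with signs chosen so that it is Poisson. The dual of the Atiyah algebroid of a principal bundle $P$ is the case $S=T^*P$.

Let $Y$ be a Poisson $H$-manifold with moment map $f:Y\to\h^*$, and put
\begin{equation}\label{transfer}
Y_X=(S\times_{\h^*}Y)/H .
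\end{equation}
This is the Hamiltonian reduction at zero of $S\times Y$, with the sign of the bracket on $Y$ reversed. So it is a Poisson manifold, and $Y_X\to X$ is Poisson. Its symplectic leaves are the components of the reductions of those of $S\times Y$. Hence its corank at $[s,y]$ equals the corank of $Y$ at $y$.

Since $\mu$ is a submersion, (\ref{transfer}) takes alterations of $\h^*$ to alterations of $X$ of the same degree. It also takes $H$-stable Poisson divisors with simple normal crossings to Poisson divisors with simple normal crossings.

\begin{theorem}\label{quotients}
The quotient $X=S/H$ has a logarithmic Grothendieck--Springer resolution $Y_X\to X$, and there is a dense $H$-stable Zariski open set $U\subset\h^*$ independent of $S$, such that for $x=[s]\in X$ the following are equivalent.
\begin{enumerate}
\item Some neighbourhood of $x$ has a Grothendieck--Springer resolution.
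\item $\mu(s)\in U$.
\item $Y_X$ is regular over a neighbourhood of $x$.
\end{enumerate}
In particular, if $X$ has Grothendieck--Springer resolutions locally, then it has one globally.
\end{theorem}

\begin{proof}
Take $f:Y\to\h^*$ from Proposition~\ref{polar}. The constant sections of $Z\times\h$ generate the action of $H$ on $Y$, so $f$ is a moment map. By the discussion above, $Y_X\to X$ is a logarithmic Grothendieck--Springer resolution. Let $U$ be the complement of the image under $f$ of the locus where $Y$ has rank less than $2k$. As $f$ is an alteration, $U$ is open and dense. Then (2) implies (3), and (3) implies (1).

Assume (1), and put $\xi=\mu(s)$. The submersions $X\leftarrow S\to\h^*$ have symplectically orthogonal fibres. By Weinstein's theorem on dual pairs \cite[Theorem 8.1]{Wei}, the transverse Poisson structures at $x$ and $\xi$ are isomorphic up to sign. Existence of a resolution is preserved by changing the sign of the bracket and by adding a symplectic factor. So by the splitting theorem, for $j$ large, $T^*\C^j\times\h^*$ has a Grothendieck--Springer resolution near $(0,\xi)$.

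By Lemma~\ref{key}(2), $T^*\C^j\times Y$ has $R_{j+k}$ at every point above $(0,\xi)$. It is the dual of a Lie algebroid of rank at most $j+k+1$. By Proposition~\ref{optimal} it has rank $2j+2k$ at all these points. Hence $\xi\in U$.
\end{proof}

Taking $S=T^*H$, we see that $U$ is the set of points near which $\h^*$ has a Grothendieck--Springer resolution. It therefore depends on none of our choices.

\section{Higgs bundles with wild ramification}\label{higgs}

\subsection{Truncated current algebras}
Let $\g$ be semisimple of rank $\ell$, with adjoint quotient $\chi:\g\to\C^\ell$, and put $\g[m]=\g\otimes\C[z]/z^m$. We identify $\g[m]$ with its dual using the coefficient of $z^{m-1}$ in the Killing form. The \emph{leading coefficient} of $x=x_0+x_1z+\cdots\in\g[m]^*$ is $x_0$. It is the restriction of $x$ to the ideal $z^{m-1}\g$.

We use three known facts.
\begin{itemize}
\item The index of $\g[m]$ is $m\ell$, and $x$ is regular if and only if $x_0$ is~\cite{RT}.
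\item The map $\chi$ is a submersion at regular elements~\cite{Kos}. Hence so is the induced invariant map $\chi_m:\g[m]^*\to(\C[z]/z^m)^\ell$.
\item Every component of the non-regular locus of $\g$ has codimension three. This is \cite[Theorem 1.3]{Ste}, transported by the exponential map.
\end{itemize}

\begin{proposition}\label{takiff}
Let $\h=\mathfrak z\oplus\bigoplus_i\g[m_i]$, with $\mathfrak z$ abelian. Then $U$ consists of the elements whose leading coefficient is regular for each $i$ with $m_i\geq2$.
\end{proposition}

\begin{proof}
Over the set described, the classical resolution of the factors with $m_i=1$ is a Grothendieck--Springer resolution.

Conversely, suppose that $\xi\in U$ has a non-regular leading coefficient in a factor $\g[m]$ with $m\geq2$. Let $c$ be the index of $\h$, so that $2k=\dim\h-c$. The $\chi_{m_i}$ and the projection to $\mathfrak z^*$ give an invariant map $\psi:\h^*\to\C^c$, which is a submersion at regular elements. Let $N$ be a component through $\xi$ of the locus where the given leading coefficient is not regular. It has codimension three.

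We claim that $\psi(N)$ has codimension at least two. The sum of the principal minors of size $\dim\g-\ell$ of $\ad x_0$ is $\Delta(\chi(x_0))$, where $\Delta$ is the reduced equation of the discriminant. If $x_0$ is not regular, $\ad x_0$ has rank at most $\dim\g-\ell-2$, so these minors vanish to second order at $x_0$. Writing $\chi_m(x)=b_0+b_1z+\cdots$, we find that on $N$
$$\Delta(b_0)=0,\qquad d\Delta_{b_0}(b_1)=0 .$$
As $\Delta$ is reduced, these equations define a set of codimension two. This proves the claim.

Consequently the fibre of $\psi|_N$ through $\xi$ has a component $T\ni\xi$ with
$$\dim T\geq(\dim\h-3)-(c-2)=2k-1 .$$
Cutting successively by level sets of coordinates of $\psi$, we obtain irreducible varieties
$$\h^*=V_0\supset V_1\supset\dots\supset V_j\supset T,$$
with each $V_i$ a hypersurface in the previous one and $\psi$ constant on $V_j$. All of them, and $T$, are $H$-stable and hence Poisson.

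By Lemma~\ref{key}, $V_j$ has $R_k$ at $\xi$, so it contains regular elements. At these the fibre of $\psi$ has dimension $2k$, whence $\dim V_j\leq2k$. Since $T$ contains no regular element, it is a hypersurface in $V_j$. But then Lemma~\ref{key} shows that $T$ does contain regular elements, a contradiction.
\end{proof}

For $\mathfrak{sl}_2[2]$ the obstruction can be seen directly. The fourfold $\det x_0=\operatorname{tr}x_0x_1=0$ contains the threefold $x_0=0$, on which the rank is at most two.

\subsection{The moduli space}
Let $C$ be a smooth projective curve of genus at least two, with canonical bundle $K$, and let $D=\sum m_p\,p$ be a non-zero effective divisor. Fix a rank $r\geq2$ and a degree, and consider stable pairs
$$(E,\ \Phi:E\to E\otimes K(D)).$$
Their moduli space~\cite{Nit} is smooth. Let $\Hig$ be the component containing the pairs with $E$ stable, with the Poisson structure of~\cite{Bot,Mar}.

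Adding a trivialization of $E|_D$, up to scalars, gives a principal bundle $S\to\Hig$ with group $H=GL_r(\mathcal O_D)/\C^*$. The tangent space of $S$ is
$$\mathbb H^1\left(\End E(-D)\overset{[.\,,\Phi]}{\longrightarrow}\End E\otimes K(D)\right),$$
on which Serre duality gives a non-degenerate two-form. Where $E$ is stable, $S$ is the cotangent bundle of the moduli space of framed stable bundles. There the form is the canonical one, the polar part of $\Phi$ is the moment map, and the quotient bracket is that of $\Hig$ \cite{Mar}. By density the form is closed and the last two statements hold on all of $S$; see also~\cite{BLP}. We are therefore in the situation of Theorem~\ref{quotients}, with
$$\h=\mathfrak z\oplus\bigoplus_p\mathfrak{sl}_r[m_p].$$
The leading coefficient at $p$ is the traceless part of $\Phi|_p\in\End(E|_p)\otimes K(D)|_p$. It is regular when all its eigenspaces are lines.

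\begin{theorem}\label{wild}
Let $n_1$ be the number of points of $D$ with $m_p=1$.
\begin{enumerate}
\item A point $(E,\Phi)\in\Hig$ has a neighbourhood with a Grothendieck--Springer resolution if and only if $\Phi|_p$ is regular whenever $m_p\geq2$.
\item $\Hig$ has a Grothendieck--Springer resolution if and only if $D$ is reduced.
\item For every $D$, the space $\Hig$ has a logarithmic Grothendieck--Springer resolution of degree $(r!)^{n_1}$, which is regular over the locus in \textup{(1)}.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{quotients} and Proposition~\ref{takiff}. Applied to a stable bundle with $\Phi=0$, it shows that there is no resolution if $D$ is not reduced. The other half of (2) is the construction of~\cite{LM}, and also follows from (3).

For (3) it suffices, by (\ref{transfer}), to resolve each factor $\g[m]^*$ of $\h^*$ equivariantly, where $\g=\mathfrak{sl}_r$. If $m=1$ we use the classical resolution, of degree $r!$. If $m\geq2$, let $\widehat\g\to\g$ be an equivariant log resolution of the non-regular locus which is an isomorphism elsewhere. Put
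$$Y=\g[m]^*\times_\g\widehat\g,$$
the fibre product being taken over the leading coefficient. This is smooth, and proper and birational over $\g[m]^*$.

Local coordinates on $Y$ can be chosen among functions on $\widehat\g$ and linear functions on $\g[m]^*$. The former commute with each other, because $z^{m-1}\g$ is abelian for $m\geq2$. The latter act on the former through the action of $\g$ on $\widehat\g$, and have linear brackets among themselves. So the bracket is holomorphic on $Y$, and the components of the exceptional divisor are Poisson. The complement of this divisor is the regular locus of $\g[m]^*$.
\end{proof}

\section{Further remarks}\label{further}

\subsection{Comparison with earlier work}
The existence half of Theorem~\ref{algebroids} is Grothendieck's construction carried out in families, as in~\cite{LM}. The closest precedent for the converse is the work of Namikawa~\cite{Nam}. He shows that a singular conical symplectic variety whose coordinate ring is generated in weight one is a nilpotent orbit closure of a semisimple Lie algebra. The idea of excluding a nilradical by producing a Poisson divisor appears there. Our setting provides no conical orbit to start from, and the leaves need not be algebraic. This is why we follow divisors through repeated blow-ups.

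Blow-ups of Poisson structures were studied by Polishchuk~\cite{Pol}, and the computation in Lemma~\ref{key} is close to Kaledin's proof that brackets extend to normalizations~\cite{Kal}. Induction on abelian ideals and the use of polarizations are classical tools of the orbit method~\cite{Dix}. Laurent-Gengoux~\cite{LG} builds resolutions of closures of single leaves from subgroupoids, and Lassoued~\cite{Las} studies resolutions of Poisson manifolds by symplectic ones.

Lapointe, Matviichuk, Pym and Zupancic~\cite{LMPZ} use weighted blow-ups to simplify Poisson subvarieties of threefolds. They point to the Grothendieck--Springer alteration for the Du Val points that remain. Theorem~\ref{quotients} supplies Poisson alterations in every dimension, for Hamiltonian quotients. For real Poisson manifolds of proper type there is the Weyl resolution of Crainic, Fernandes and Mart\'inez Torres~\cite{CFM}, whose source is a regular Dirac manifold.

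\subsection{What is left open}
Theorem~\ref{wild} concerns the full moduli space, in which the polar part may degenerate. It places no restriction on the spaces with fixed irregular type studied by Biquard and Boalch~\cite{BB}.

The logarithmic resolutions above depend on choices, and we do not bound the order to which the bracket degenerates along their boundary. We do not construct a Springer correspondence from them. Finally, Proposition~\ref{polar} uses algebraicity of $H$, and we do not know whether the dual of every holomorphic Lie algebroid has a logarithmic resolution.

\end{document}
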